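\documentclass[letterpaper, 10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\rev}[1]{#1^{\mathrm{rev}}}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\conv}{Conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmPIP}{Theorem \ref{thm:PIP}}
\newtheorem*{thmRational}{Theorem \ref{thm:Rational}}
\newtheorem*{thmIntegral}{Theorem \ref{thm:Integral}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The $h^{*}$-polynomials of pseudo-integral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scott, Treutlein, and Henk and Tagami characterized the Ehrhart $h^{*}$-polynomials of convex integral polytopes in degree at most $2$. We solve the same problem in every degree for \emph{pseudo-integral} polytopes, the convex rational polytopes whose Ehrhart quasi-polynomial collapses to a polynomial. An integer polynomial $h$ of degree $s$ occurs if and only if $h(0) = 1$, $h$ has no positive root, and $(t^{s}h(1/t) - h(t))/(1-t)$ is either zero or positive for all $t > 0$. The same conditions characterize the Ehrhart series of all rational polytopes up to pyramids, and the $h^{*}$-polynomials of all integral polytopes up to cyclotomic factors.
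\end{abstract}

\maketitle

\section{Introduction}

A \emph{rational polytope} $P \subseteq \R^{m}$ is the convex hull of a nonempty finite subset of $\Q^{m}$. It is \emph{integral} if its vertices lie in $\Z^{m}$. Ehrhart \cite{Ehr1962} proved that $n \mapsto \lvert nP \cap \Z^{m} \rvert$ is a quasi-polynomial function of the positive integer $n$. Its generating function is the \emph{Ehrhart series}
\[
   \Ehr_{P}(t) \coloneqq 1 + \sum_{n \ge 1} \lvert nP \cap \Z^{m} \rvert \, t^{n}.
\]
Following McAllister and Moriarity \cite{MM2017}, we call $P$ a \emph{pseudo-integral polytope}, or \emph{PIP}, if this quasi-polynomial is a polynomial. Every integral polytope is a PIP, and so are many nonintegral ones \cite{MW2005}. For a $d$-dimensional PIP, we have
\[
   \Ehr_{P}(t) = \frac{h^{*}_{P}(t)}{(1-t)^{d+1}}
\]
with $h^{*}_{P} \in \Z[t]$. We call $h^{*}_{P}$ the \emph{$h^{*}$-polynomial} of $P$. Together with $d$, it determines the Ehrhart polynomial. See \cite{BR2015} for background.

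Our goal is to determine which polynomials are $h^{*}$-polynomials. Taking a pyramid over $P$ raises its dimension without changing $h^{*}_{P}$, so it is natural to leave the dimension free. For integral polytopes, this is a central open problem of Ehrhart theory (see \cite[Question 1.1]{BH2018}). The answer is known in degree at most $2$.

\begin{thm}[Scott \cite{Sco1976}, Treutlein \cite{Tre2010}, Henk--Tagami \cite{HT2009}]
\label{thm:Scott}
Let $h_{1}, h_{2} \ge 0$ be integers. Then $1 + h_{1}t + h_{2}t^{2}$ is the $h^{*}$-polynomial of an integral polytope if and only if $h_{2} = 0$, $h_{1} \le 3h_{2} + 3$, or $(h_{1}, h_{2}) = (7,1)$.
\end{thm}

In higher degree, there are necessary conditions due to Stanley \cite{Sta1980, Sta1991}, Hibi \cite{Hib1994}, Stapledon \cite{Stp2009}, and Balletti and Higashitani \cite{BH2018}, among others. We recall Stanley's. Given $h = h_{0} + h_{1}t + \dotsb + h_{s}t^{s}$ of degree $s$, put
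\[
   \rev{h}(t) \coloneqq t^{s}h(1/t), \qquad
   b_{h}(t) \coloneqq \frac{\rev{h}(t) - h(t)}{1-t}.
\]
The coefficient of $t^{i}$ in the polynomial $b_{h}$ is $(h_{s} + \dotsb + h_{s-i}) - (h_{0} + \dotsb + h_{i})$. This is the polynomial $b(t)$ of \cite{Stp2009}. It vanishes exactly when $h$ is \emph{palindromic}, meaning that $\rev{h} = h$.

\begin{thm}[Stanley \cite{Sta1980, Sta1991}]
\label{thm:Stanley}
If $h$ is the $h^{*}$-polynomial of an integral polytope, then $h$ and $b_{h}$ have nonnegative coefficients.
\end{thm}

For PIPs, work on the characterization problem has concentrated on polygons. There, the $h^{*}$-polynomial is determined by the numbers $I$ and $B$ of interior and boundary lattice points. McAllister and Moriarity \cite{MM2017} found PIPs with $B \in \{1,2\}$, whose Ehrhart polynomials belong to no integral polygon. Bohnert \cite{Boh2024} settled the half-integral case, and McAllister and Williford \cite{MW2025} realized all positive pairs with $B \le 5I + 4$. Lis \cite{Lis2026} has now realized all pairs with $I \ge 2$ and $B \ge 1$, and has shown that $B \le 11$ when $I = 1$.

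Our first main result solves the problem for PIPs in every degree. The answer is Theorem \ref{thm:Stanley} with nonnegativity of coefficients replaced by positivity of values.

\begin{defn}
A polynomial $h \in \Z[t]$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
   \item $h(0) = 1$;
   \item $h(t) > 0$ for all $t > 0$; and
   \item either $b_{h} = 0$, or $b_{h}(t) > 0$ for all $t > 0$.
\end{enumerate}
\end{defn}

\begin{thm}[proved on p.~\pageref{proof:PIP}]
\label{thm:PIP}
A polynomial $h \in \Z[t]$ is the $h^{*}$-polynomial of a PIP if and only if it is admissible. In that case, it is the $h^{*}$-polynomial of a PIP of every sufficiently large dimension.
\end{thm}

For example, if $h_{2} \ge 1$, then $1 + h_{1}t + h_{2}t^{2}$ belongs to a PIP exactly when $h_{1} > -2\sqrt{h_{2}}$. Thus the upper bound in Theorem \ref{thm:Scott} disappears. The cubic $1 + 2t + 2t^{3}$ has $b_{h} = 1 - t + t^{2}$, so it belongs to a PIP although it violates Stanley's inequalities. The cubic $1 + 3t + t^{2} + t^{3}$ has $b_{h} = -2t$, so it belongs to no PIP.

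We next consider rational polytopes that need not be PIPs. The possible periods of their Ehrhart coefficients were studied in \cite{MM2017, McA2020}, and analogues of Stanley's and Hibi's inequalities appear in \cite{BBV2022}. Our second main result describes the quasi-polynomials themselves, up to pyramids. Write $[k] \coloneqq 1 + t + \dotsb + t^{k-1}$ for $k \ge 1$, and call a finite product of such polynomials a \emph{geometric product}. The generating function of any nonzero integer-valued quasi-polynomial can be written as
\begin{equation}
\label{eq:Form}
   F(t) = \frac{h(t)}{(1-t)^{e}\, q(t)},
\end{equation}
where $h \in \Z[t]$, $h(1) \ne 0$, $e \in \Z$, and $q$ is a geometric product. Taking a pyramid divides an Ehrhart series by $1-t$.

\begin{thm}[proved on p.~\pageref{proof:Rational}]
\label{thm:Rational}
Let $F$ be as in \eqref{eq:Form}. If $h$ is admissible, then $F(t)/(1-t)^{j}$ is the Ehrhart series of a rational polytope for all sufficiently large integers $j$. If $h$ is not admissible, then this holds for no integer $j$.
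\end{thm}

Our third main result concerns integral polytopes. A \emph{cyclotomic product} is a finite product of cyclotomic polynomials $\Phi_{k}$ with $k \ge 2$. Recall that an integral polytope with the origin in its interior is \emph{reflexive} if its polar dual is integral.

\begin{thm}[proved on p.~\pageref{proof:Integral}]
\label{thm:Integral}
For $h \in \Z[t]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
   \item The polynomial $h$ is admissible.
   \item For some cyclotomic product $c$, the product $hc$ is the $h^{*}$-polynomial of an integral polytope.
   \item For some geometric product $c$, the product $hc$ is the $h^{*}$-polynomial of an integral polytope with a regular unimodular triangulation.
\end{enumerate}
If $h$ is admissible and palindromic, then the polytope in \textup{(c)} can be chosen reflexive.
\end{thm}

In particular, we determine which complex numbers are roots of $h^{*}$-polynomials of integral polytopes and of reflexive polytopes (Corollary \ref{cor:Roots}). Our theorems do not give the least dimension in which a polynomial occurs. The factor $c$ in Theorem~\ref{thm:Integral} cannot be omitted, as Theorem \ref{thm:Scott} shows.

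The necessity of admissibility is proved in Section \ref{sec:Constraints} by adapting Stanley's argument. The new content is its sufficiency. The operations of Section \ref{sec:Wedges} let us disregard cyclotomic factors. In Section \ref{sec:Blocks}, we build convex polytopes from one- and two-dimensional pieces whose contributions to the Ehrhart series add exactly, up to such factors. This realizes every polynomial whose coefficients satisfy certain linear inequalities. In Section \ref{sec:Characterizing}, we show that an admissible polynomial satisfies those inequalities after multiplication by a power of $1+t$.

\section{Pyramids and wedges}
\label{sec:Wedges}

We will use two operations that change an Ehrhart series only by factors of the form $(1-t^{k})^{\pm 1}$. For a rational polytope $P \subseteq \R^{m}$ and an integer $k \ge 1$, let
\[
   \Pyr_{k}(P) \coloneqq \conv\bigl( (P \times \{0\}) \cup \{(0, \dotsc, 0, 1/k)\} \bigr) \subseteq \R^{m+1}.
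\]
For $0 \le j \le n/k$, the slice of $n\Pyr_{k}(P)$ with last coordinate $j$ is $(n - kj)P \times \{j\}$. Hence,
\begin{equation}
\label{eq:Pyramid}
   \Ehr_{\Pyr_{k}(P)}(t) = \frac{\Ehr_{P}(t)}{1-t^{k}}.
\end{equation}
The pyramids mentioned in the introduction are those with $k = 1$.

The second operation makes a rational polytope integral, by replacing each vertex of a suitable triangulation with a simplex. It is an iterated affine free sum in the sense of Beck, Jayawant, and McAllister \cite{BJM2013}, and it acts on the triangulation by the simplicial wedge construction (see \cite{BBCG2015}). Haase and Melnikov \cite{HM2006} used wedges in a related way to construct reflexive polytopes.

We describe triangulations by linear programming. Let $v_{1}, \dotsc, v_{m}$ be nonzero lattice vectors generating a pointed cone $C$, and give them real weights $\omega_{1}, \dotsc, \omega_{m}$. A \emph{representation} of $x \in C$ is an expression $x = \sum_{i} \lambda_{i}v_{i}$ with all $\lambda_{i} \ge 0$, and its \emph{cost} is $\sum_{i} \lambda_{i}\omega_{i}$. Call the weighted list \emph{good} if every $x \in C$ has a unique cheapest representation, and this representation has integer coefficients whenever $x$ is a lattice point.

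The cheapest representations are exactly those supported on cells of the regular subdivision of $C$ induced by the weights (see \cite{DRS2010}). Thus a list is good if and only if that subdivision is a triangulation in which every cell consists of part of a lattice basis. Every pointed rational polyhedral cone has a regular triangulation into unimodular cones; this is projective resolution of toric singularities \cite[Theorem 11.1.9]{CLS2011}. So every such cone is generated by a good list. A good list stays good if we append a nonzero lattice point of $C$, repetitions allowed, with a weight exceeding the cost of its cheapest representation.

\begin{prop}
\label{prop:Wedge}
Let $P \subseteq \R^{d}$ be a $d$-dimensional rational polytope containing the origin, and let $q$ be a geometric product. Then there exist a geometric product $q'$ and an integral polytope $P'$ with a regular unimodular triangulation such that
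\[
   \Ehr_{P'}(t) = \frac{q(t)\,q'(t)}{(1-t)^{\deg(qq')}} \, \Ehr_{P}(t).
\]
\end{prop}

\begin{proof}
Let $C \subseteq \R^{d+1}$ be the cone over $P \times \{1\}$, and call the last coordinate the \emph{height}. Choose a good list generating $C$, and append the point $(0, \dotsc, 0, k) \in C$ once for each factor $[k]$ of $q$. Let $v_{1}, \dotsc, v_{m}$ be the resulting good list, with weights $\omega_{i}$ and heights $k_{i} \ge 1$. Then $\prod_{i} [k_{i}] = qq'$ for a geometric product $q'$.

Introduce generators $e_{ij}$ for $1 \le i \le m$ and $1 \le j \le k_{i}$, and put
\[
   \Lambda \coloneqq \Bigl( \Z^{d+1} \oplus \bigoplus_{i,j} \Z e_{ij} \Bigr) \Big/ \bigl\langle v_{i} - e_{i1} - \dotsb - e_{ik_{i}} : 1 \le i \le m \bigr\rangle .
\]
The relations simply eliminate the $e_{i1}$, so $\Lambda$ is a lattice. The height extends to $\Lambda$ with every $e_{ij}$ at height $1$. Let $P'$ be the convex hull of the $e_{ij}$. It is an integral polytope in the affine lattice at height $1$, and the cone $C'$ generated by the $e_{ij}$ is the cone over $P'$.

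Each point of $\Lambda \otimes \R$ has a unique \emph{normal form}
\[
   x + \sum_{i,j} y_{ij}e_{ij}, \qquad x \in \R^{d+1}, \quad \min_{j} y_{ij} = 0 \text{ for every } i.
\]
The point lies in $\Lambda$ if and only if $x$ and $y$ are integral. The normal form of $\sum_{i,j} z_{ij}e_{ij}$ is given by
\[
   x = \sum_{i} \lambda_{i}v_{i}, \qquad y_{ij} = z_{ij} - \lambda_{i}, \qquad \text{where } \lambda_{i} = \min_{j} z_{ij}.
\]
Therefore, the point with normal form $(x,y)$ lies in $C'$ if and only if $x \in C$. Its representations $z$ correspond bijectively to the representations $\lambda$ of $x$, by $z_{ij} = y_{ij} + \lambda_{i}$.

Give $e_{ij}$ the weight $\omega_{i}/k_{i}$. The costs of $z$ and $\lambda$ then differ by a constant depending only on $y$. It follows that the $e_{ij}$ form a good list, so $P'$ has a regular unimodular triangulation.

Finally, the vectors in $\Z_{\ge 0}^{k}$ with minimum entry $0$, counted by coordinate sum, have generating function $(1-t^{k})/(1-t)^{k} = [k]/(1-t)^{k-1}$. Counting normal forms by height yields
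\[
   \Ehr_{P'}(t) = \Ehr_{P}(t) \prod_{i} \frac{[k_{i}]}{(1-t)^{k_{i}-1}}. \qedhere
\]
\end{proof}

\section{Constraints on Ehrhart series}
\label{sec:Constraints}

We begin with two observations. The definition of $b_{h}$ gives
\begin{equation}
\label{eq:Symmetry}
   t^{s-1}b_{h}(1/t) = b_{h}(t), \qquad b_{h}(1) = 2h'(1) - s\,h(1),
\end{equation}
where $s = \deg h$. Also, a cyclotomic product $c$ is palindromic, is positive on $[0,\infty)$, and has $c(0) = 1$. Hence $b_{hc} = b_{h}c$, and
\begin{equation}
\label{eq:Invariance}
   \text{$h$ is admissible if and only if $hc$ is admissible.}
\end{equation}
This applies in particular to geometric products $c$.

We need two classical facts about a $d$-dimensional rational polytope $P$. First, if $DP$ is integral for a positive integer $D$, then
\begin{equation}
\label{eq:Nonnegativity}
   \Ehr_{P}(t) = \frac{g(t)}{(1-t^{D})^{d+1}},
\end{equation}
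where $g$ is a polynomial with nonnegative integer coefficients and $g(0) = 1$ \cite{Sta1980}. In particular, $(1-t)^{d+1}\Ehr_{P}(t)$ is finite and positive for $0 < t \le 1$. Second, by Ehrhart--Macdonald reciprocity \cite[Chapter 4]{BR2015}, the lattice points in the relative interior of the cone over $P \times \{1\}$, counted by height, have generating function $(-1)^{d+1}\Ehr_{P}(1/t)$.

The following proof is a lattice-point version of the canonical-module argument in \cite{Sta1991}.

\begin{prop}
\label{prop:Necessity}
If the Ehrhart series of a rational polytope $P$ is written in the form \eqref{eq:Form}, then $e = \dim P + 1$ and $h$ is admissible.
\end{prop}

\begin{proof}
Comparing \eqref{eq:Form} with \eqref{eq:Nonnegativity} gives $e = d+1$ and $h\,[D]^{d+1} = gq$. By \eqref{eq:Invariance}, it suffices to show that $g$ is admissible. Conditions (i) and (ii) are clear.

Let $C$ be the cone over $P \times \{1\}$, and let $\Lambda$ be the lattice of integer points in its linear span. By reciprocity, the lattice points in the relative interior $C^{\circ}$ have generating function $t^{\ell}\rev{g}(t)/(1-t^{D})^{d+1}$, where $\ell = D(d+1) - \deg g$. Thus $\ell$ is the least height of such a point. Choose $u \in C^{\circ} \cap \Lambda$ of height $\ell$. Then $u + C \subseteq C^{\circ}$, so the set $X \coloneqq (C^{\circ} \cap \Lambda) \setminus (u + C)$ has generating function
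\[
   \frac{t^{\ell}(\rev{g} - g)}{(1-t^{D})^{d+1}} = \frac{t^{\ell}\, b_{g}}{(1-t)^{d}\,[D]^{d+1}}.
\]

Each facet of $C$ is defined by a unique surjective homomorphism $\nu \colon \Lambda \to \Z$ that is nonnegative on $C$. If $\nu(u) = 1$ for every facet, then $X$ is empty, so $b_{g} = 0$. This always happens when $d = 0$.

Otherwise, choose a facet with $\nu(u) \ge 2$. It is the cone $C_{G}$ over a facet $G$ of $P$. Take $w \in \Lambda$ with $\nu(w) = 1$. After adding a large multiple of a lattice point in the relative interior of $C_{G}$, we may assume that $w \in C^{\circ}$. Then $w + (C_{G} \cap \Lambda) \subseteq X$. If $k$ is the height of $w$, we obtain
\[
   \frac{t^{\ell}\, b_{g}(t)}{[D]^{d+1}} \ge t^{k}(1-t)^{d}\Ehr_{G}(t) \qquad \text{for } 0 < t < 1.
\]
Since $\dim G = d-1$, the right-hand side is positive on $(0,1]$. Hence, so is $b_{g}$. By \eqref{eq:Symmetry}, $b_{g}$ is positive on all of $(0,\infty)$.
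\end{proof}

\section{Constructing polytopes from blocks}
\label{sec:Blocks}

Joins and suitable free sums multiply $h^{*}$-polynomials. To prescribe coefficients, we need a construction that adds them while preserving convexity. The model is the Lawrence prism of \cite{BN2007}, whose $h^{*}$-polynomial depends linearly on the lengths of its vertical edges.

\begin{defn}
A \emph{block} is a triple $A = (\Gamma, \phi, \beta)$, where $\Gamma \subseteq \R^{m}$ is a product of $m \ge 0$ factors, each equal to $\R$ or $\R_{\ge 0}$, and $\phi, \beta \colon \Gamma \to \R_{\ge 0}$ are functions such that
\begin{enumerate}[label=(\roman*)]
   \item $\phi(x) > 0$ for $x \ne 0$; and
   \item each of $\phi$ and $\phi - \beta$ is, on $\Gamma$, a maximum of finitely many linear forms with integer coefficients.
\end{enumerate}
\end{defn}

The function $\beta$ need not be convex or concave. To a block we attach the formal power series
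\[
   Z_{A} \coloneqq \sum_{x} t^{\phi(x)}, \qquad
   M_{A} \coloneqq \frac{1}{Z_{A}} \sum_{x} \beta(x)\, t^{\phi(x)}, \qquad
   T_{A,j} \coloneqq \frac{1}{Z_{A}} \sum_{\beta(x) \ge j} t^{\phi(x)},
\]
where $x$ runs over $\Gamma \cap \Z^{m}$. These are well defined because the sublevel sets of $\phi$ are bounded and $Z_{A}(0) = 1$. We call $M_{A}$ the \emph{mean} of $A$. Since $\beta$ takes nonnegative integer values at lattice points, $M_{A} = \sum_{j \ge 1} T_{A,j}$.

\begin{lem}
\label{lem:Polytope}
For every block $A$, the set
\[
   P_{A} \coloneqq \{ (x,y) \in \Gamma \times \R : \phi(x) \le 1, \;\; \phi(x) - 1 \le y \le 1 - \phi(x) + \beta(x) \}
\]
is a full-dimensional rational polytope containing the origin, and
\[
   \Ehr_{P_{A}}(t) = \frac{Z_{A}}{1-t} \left( \frac{1+t}{1-t} + M_{A} \right).
\]
\end{lem}

\begin{proof}
By (ii), $P_{A}$ is cut out by finitely many rational linear inequalities. By (i), it is bounded. It contains all $(x,y) \in \Gamma \times \R$ with $\phi(x) + \lvert y \rvert \le 1$, so it is full-dimensional and contains the origin.

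A lattice point $x \in \Gamma$ lies in the projection of $nP_{A}$ exactly when $j \coloneqq n - \phi(x) \ge 0$. Its fiber is then $[-j,\, j + \beta(x)]$, which contains $2j + 1 + \beta(x)$ integers. Therefore,
\[
   \Ehr_{P_{A}}(t) = \sum_{x} t^{\phi(x)} \sum_{j \ge 0} \bigl(2j + 1 + \beta(x)\bigr) t^{j}
   = Z_{A} \left( \frac{1+t}{(1-t)^{2}} + \frac{M_{A}}{1-t} \right). \qedhere
\]
\end{proof}

Given blocks $A = (\Gamma, \phi, \beta)$ and $A' = (\Gamma', \phi', \beta')$, regard all four functions as functions on $\Gamma \times \Gamma'$, and define
\begin{align*}
   A \oplus A' &\coloneqq (\Gamma \times \Gamma',\; \phi + \phi',\; \beta + \beta'), \\
   A \wedge A' &\coloneqq (\Gamma \times \Gamma',\; \phi + \phi',\; \min\{\beta, \beta'\}).
\end{align*}

\begin{lem}
\label{lem:Operations}
Both $A \oplus A'$ and $A \wedge A'$ are blocks. We have $Z_{A \oplus A'} = Z_{A \wedge A'} = Z_{A}Z_{A'}$, and
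\[
   M_{A \oplus A'} = M_{A} + M_{A'}, \qquad
   M_{A \wedge A'} = \sum_{j \ge 1} T_{A,j}\, T_{A',j}.
\]
\end{lem}

\begin{proof}
The class of maxima of finitely many integer linear forms is closed under sums and maxima. Hence $A \oplus A'$ is a block. So is $A \wedge A'$, because
\[
   \phi + \phi' - \min\{\beta, \beta'\} = \max\{ (\phi - \beta) + \phi',\; \phi + (\phi' - \beta') \}.
\]
The formulas follow by factoring sums over $\Gamma \times \Gamma'$. For the last one, note that $\min\{\beta,\beta'\} \ge j$ if and only if $\beta \ge j$ and $\beta' \ge j$.
\end{proof}

All of our blocks are built from two one-dimensional families. For $k \ge 1$, the \emph{ray block} is $R(k) \coloneqq (\R_{\ge 0},\, kx,\, x)$. It has
\begin{equation}
\label{eq:Ray}
   Z = \frac{1}{1-t^{k}}, \qquad T_{j} = t^{kj} \quad (j \ge 1).
\end{equation}
For positive integers $a, b, m$ with $m \le a + b$, the \emph{line block} is
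\[
   L(a,b,m) \coloneqq \bigl(\R,\; \max\{ax, -bx\},\; \max\{mx, 0\}\bigr).
\]
The condition on $m$ ensures that $\phi - \beta = \max\{(a-m)x, -bx\}$. Summing geometric series gives
\begin{equation}
\label{eq:Line}
   Z = \frac{1-t^{a+b}}{(1-t^{a})(1-t^{b})}, \qquad
   T_{j} = \frac{1-t^{b}}{1-t^{a+b}} \, t^{a \lceil j/m \rceil} \quad (j \ge 1).
\end{equation}

For example, $L(1,1,2)$ has mean $2t/(1-t^{2})$. The sum of three copies gives the polytope in $\R^{3} \times \R$ defined by $\lVert x \rVert_{1} \le 1$ and $\lVert x \rVert_{1} - 1 \le y \le 1 + x_{1} + x_{2} + x_{3}$. Its Ehrhart series is $(1+t)^{2}(1 + 8t + t^{2})/(1-t)^{5}$. Applying $\Pyr_{2}$ twice produces a PIP with $h^{*}$-polynomial $1 + 8t + t^{2}$.

The key step is to choose parameters so that all unwanted denominators cancel.

\begin{lem}
\label{lem:Basis}
Let $r \ge 2$. There exist blocks $S_{i}$ for $1 \le i \le r/2$ and $E_{i}$ for $0 \le i < r/2$ with
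\[
   M_{S_{i}} = \frac{t^{i} + t^{i+1} + \dotsb + t^{r-i}}{1-t^{r}}, \qquad
   M_{E_{i}} = \frac{t^{r-i}}{1-t^{r}}.
\]
Each is a ray block, a line block, or the result of applying $\wedge$ to two of these. The $S_{i}$ involve only line blocks.
\end{lem}

\begin{proof}
Put $S_{1} \coloneqq L(1, r-1, 1)$. By \eqref{eq:Line},
\[
   M_{S_{1}} = \frac{1-t^{r-1}}{1-t^{r}} \cdot \frac{t}{1-t} = \frac{t\,[r-1]}{1-t^{r}}.
\]
For $2 \le i \le r/2$, let $a \coloneqq i - 1 \ge 1$ and $m \coloneqq r - 2a \ge 2$, and put
\[
   S_{i} \coloneqq L(1,\, m-1,\, 1) \wedge L(a,\, a+m,\, m).
\]
Grouping terms by the value of $\lceil j/m \rceil$ gives $\sum_{j \ge 1} t^{j + a\lceil j/m \rceil} = t^{a+1}[m]/(1-t^{a+m})$. Since $2a + m = r$, Lemma \ref{lem:Operations} and \eqref{eq:Line} yield
\[
   M_{S_{i}} = \frac{1-t^{m-1}}{1-t^{m}} \cdot \frac{1-t^{a+m}}{1-t^{r}} \cdot \frac{t^{a+1}[m]}{1-t^{a+m}}
   = \frac{t^{i}\,[m-1]}{1-t^{r}}.
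\]
This is the required mean, because $i + m - 2 = r - i$.

Put $E_{0} \coloneqq R(r)$, which has mean $t^{r}/(1-t^{r})$. For $1 \le i < r/2$, put
\[
   E_{i} \coloneqq R(r - 2i) \wedge L(i,\, r-i,\, 1).
\]
Then
\[
   M_{E_{i}} = \frac{1-t^{r-i}}{1-t^{r}} \sum_{j \ge 1} t^{(r-2i)j + ij} = \frac{t^{r-i}}{1-t^{r}}. \qedhere
\]
\end{proof}

Below, the \emph{degree} of a rational function is the degree of its numerator minus that of its denominator.

\begin{prop}
\label{prop:Realization}
Let $K = K_{0} + K_{1}t + \dotsb + K_{r}t^{r} \in \Z[t]$, with $r \ge 2$, satisfy
\begin{equation}
\label{eq:Inequalities}
   1 = K_{0} < K_{1} \le K_{2} \le \dotsb \le K_{\lfloor r/2 \rfloor}, \qquad
   K_{i} \le K_{r-i} \quad \text{for } 0 \le i < r/2.
\end{equation}
Then there exist a full-dimensional rational polytope $P$ containing the origin, geometric products $p$ and $q$, and an integer $e$ such that
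\[
   \Ehr_{P}(t) = \frac{K(t)\,p(t)}{(1-t)^{e}\,q(t)}.
\]
If $K$ is palindromic, then $P$ can be chosen so that $\Ehr_{P}$ has degree $-1$.
\end{prop}

\begin{proof}
Put $\sigma_{1} \coloneqq K_{1} - 2$, put $\sigma_{i} \coloneqq K_{i} - K_{i-1}$ for $2 \le i \le r/2$, and put $\varepsilon_{i} \coloneqq K_{r-i} - K_{i}$ for $0 \le i < r/2$. These integers are nonnegative by \eqref{eq:Inequalities}. Since $(1+t)[r] = 1 + 2t + \dotsb + 2t^{r-1} + t^{r}$, comparing coefficients gives
\[
   K = (1+t)[r] + \sum_{1 \le i \le r/2} \sigma_{i}\,(t^{i} + \dotsb + t^{r-i}) + \sum_{0 \le i < r/2} \varepsilon_{i}\, t^{r-i}.
\]
Let $A$ be the $\oplus$-sum of $\sigma_{i}$ copies of each $S_{i}$ and $\varepsilon_{i}$ copies of each $E_{i}$. (The empty sum is the block with $\Gamma = \{0\}$.) Dividing the last equation by $1 - t^{r}$ and applying Lemmas \ref{lem:Operations} and \ref{lem:Basis}, we find that
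\[
   \frac{K}{1-t^{r}} = \frac{1+t}{1-t} + M_{A}.
\]
By Lemma \ref{lem:Polytope}, the polytope $P \coloneqq P_{A}$ therefore has
\[
   \Ehr_{P}(t) = \frac{Z_{A}\, K}{(1-t)(1-t^{r})}.
\]
By \eqref{eq:Ray} and \eqref{eq:Line}, $Z_{A}$ is a product of factors $(1-t^{k})^{\pm 1}$. Since $1 - t^{k} = (1-t)[k]$, the series has the required form.

If $K$ is palindromic, then every $\varepsilon_{i}$ is zero, so only line blocks occur. Each contributes a factor of degree $0$ to $Z_{A}$. Hence $\Ehr_{P}$ has degree $-1$.
\end{proof}

\section{Characterizing Ehrhart series}
\label{sec:Characterizing}

It remains to pass from admissibility to the inequalities \eqref{eq:Inequalities}. We use P\'olya's method of multiplying by a large power of $1+t$ \cite{Pol1928}. The unimodality of such products has been studied before (see, for example, \cite{Han2011}). We need to locate the largest coefficient precisely, so we give a proof.

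\begin{lem}
\label{lem:Polya}
Let $f = \sum_{j} f_{j}t^{j} \in \R[t]$ be positive on $[0,1]$, and put $\mu \coloneqq f'(1)/f(1)$. Write $(1+t)^{N}f(t) = \sum_{i} c_{i}t^{i}$, with $c_{-1} = 0$. If $N$ is sufficiently large, then $c_{i-1} < c_{i}$ for all integers $i$ with $0 \le i \le N/2 + \mu$.
\end{lem}

\begin{proof}
For every integer $k$, we have $\binom{N}{k} - \binom{N}{k-1} = \frac{N+1-2k}{N+1}\binom{N+1}{k}$. Hence, for $0 \le i \le N$,
\[
   \frac{(N+1)(c_{i} - c_{i-1})}{\binom{N+1}{i}} = (N + 1 - 2i)\,U + 2V,
\]
where $U \coloneqq \sum_{j} f_{j}\rho_{j}$, $V \coloneqq \sum_{j} j f_{j}\rho_{j}$, and
\[
   \rho_{j} \coloneqq \binom{N+1}{i-j} \Big/ \binom{N+1}{i} = \prod_{l=0}^{j-1} \frac{i - l}{N + 2 - i + l}.
\]

Suppose that the lemma fails. Then there is a sequence of pairs $(N,i)$ with $N \to \infty$, $0 \le i \le N/2 + \mu$, and $c_{i} \le c_{i-1}$. Passing to a subsequence, we may assume that $i/(N-i)$ tends to some $\tau \in [0,1]$. Then $\rho_{j} \to \tau^{j}$ for each $j$, so $U \to f(\tau) > 0$ and $V \to \tau f'(\tau)$. Far enough along the sequence, we thus have
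\[
   1 - 2\mu \le N + 1 - 2i \le -2V/U.
\]
The right-hand side converges, so $N - 2i$ is bounded, which forces $\tau = 1$. Taking limits now gives $1 - 2\mu \le -2\mu$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:Smoothing}
If $h$ is admissible, then $K \coloneqq (1+t)^{N}h$ satisfies \eqref{eq:Inequalities} with $r = \deg K$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
Let $s = \deg h$, so that $r = N + s$. Since $b_{h}(1) \ge 0$, equation \eqref{eq:Symmetry} gives $h'(1)/h(1) \ge s/2$. Lemma \ref{lem:Polya}, applied to $h$, shows that $1 = K_{0} < K_{1} < \dotsb < K_{\lfloor r/2 \rfloor}$ for large $N$.

Next, $K_{r-i} - K_{i}$ is the coefficient of $t^{i}$ in
\[
   \rev{K} - K = (1-t)(1+t)^{N} b_{h}.
\]
If $b_{h} = 0$, we are done. Otherwise, write $b_{h} = t^{k}f$ with $f(0) \ne 0$. By admissibility, $f$ is positive on $[0,1]$. Differentiating the symmetry in \eqref{eq:Symmetry} at $t = 1$ gives $b_{h}'(1)/b_{h}(1) = (s-1)/2$, so $f'(1)/f(1) = (s-1)/2 - k$. The coefficient in question is zero for $i < k$. By Lemma \ref{lem:Polya}, applied to $f$, it is positive for $k \le i \le (N + s - 1)/2$ when $N$ is large. These two ranges cover all integers $i$ with $0 \le i < r/2$.
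\end{proof}

We can now prove the main theorems. We take the integral case first, since the other two follow from it.

\begin{thmIntegral}
For $h \in \Z[t]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
   \item The polynomial $h$ is admissible.
   \item For some cyclotomic product $c$, the product $hc$ is the $h^{*}$-polynomial of an integral polytope.
   \item For some geometric product $c$, the product $hc$ is the $h^{*}$-polynomial of an integral polytope with a regular unimodular triangulation.
\end{enumerate}
If $h$ is admissible and palindromic, then the polytope in \textup{(c)} can be chosen reflexive.
\end{thmIntegral}

\begin{proof}
\label{proof:Integral}
Clearly (c) implies (b). By Proposition \ref{prop:Necessity} and \eqref{eq:Invariance}, (b) implies (a).

Suppose that $h$ is admissible. By Lemma \ref{lem:Smoothing}, Proposition \ref{prop:Realization} applies to $K = [2]^{N}h$ for some $N \ge 2$. Let $P$, $p$, and $q$ be as in that proposition. Applying Proposition \ref{prop:Wedge} to $P$ and $q$, we obtain a geometric product $q'$ and an integral polytope $P'$ with a regular unimodular triangulation such that
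\[
   \Ehr_{P'}(t) = \frac{h\,[2]^{N} p\, q'}{(1-t)^{e'}}
\]
for some integer $e'$. The numerator does not vanish at $1$, so $e' = \dim P' + 1$ by Proposition \ref{prop:Necessity}. This proves (c), with $c = [2]^{N}pq'$.

If $h$ is palindromic, then so is $K$, and we may take $\Ehr_{P}$ to have degree $-1$. The multiplier in Proposition \ref{prop:Wedge} has degree $0$, so $\Ehr_{P'}$ also has degree $-1$. Thus $h^{*}_{P'} = hc$ is palindromic of degree $\dim P'$. By Hibi's theorem \cite{Hib1992}, an integral polytope with this property is a lattice translate of a reflexive polytope.
\end{proof}

\begin{thmPIP}
A polynomial $h \in \Z[t]$ is the $h^{*}$-polynomial of a PIP if and only if it is admissible. In that case, it is the $h^{*}$-polynomial of a PIP of every sufficiently large dimension.
\end{thmPIP}

\begin{proof}
\label{proof:PIP}
The $h^{*}$-polynomial of a PIP does not vanish at $1$, by \eqref{eq:Nonnegativity}, so it is admissible by Proposition \ref{prop:Necessity}.

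Conversely, let $h$ be admissible. Theorem \ref{thm:Integral} gives an integral polytope $P'$ with $h^{*}_{P'} = h\,[k_{1}] \dotsm [k_{m}]$. Put $Q \coloneqq \Pyr_{k_{1}}(\dotsb \Pyr_{k_{m}}(P') \dotsb)$. By \eqref{eq:Pyramid},
\[
   \Ehr_{Q}(t) = \frac{h(t)}{(1-t)^{\dim Q + 1}}.
\]
The Ehrhart quasi-polynomial of $Q$ thus agrees with a polynomial at all large integers, so it equals that polynomial. Hence $Q$ is a PIP with $h^{*}_{Q} = h$. Repeated application of $\Pyr_{1}$ gives such a PIP in each higher dimension.
\end{proof}

\begin{thmRational}
Let $F$ be as in \eqref{eq:Form}. If $h$ is admissible, then $F(t)/(1-t)^{j}$ is the Ehrhart series of a rational polytope for all sufficiently large integers $j$. If $h$ is not admissible, then this holds for no integer $j$.
\end{thmRational}

\begin{proof}
\label{proof:Rational}
The second claim is Proposition \ref{prop:Necessity}. For the first, take a PIP with $h^{*}$-polynomial $h$, and apply $\Pyr_{k}$ once for each factor $[k]$ of $q$. By \eqref{eq:Pyramid}, the result has Ehrhart series $F(t)/(1-t)^{j_{0}}$ for some integer $j_{0}$. Repeated application of $\Pyr_{1}$ gives every $j \ge j_{0}$.
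\end{proof}

\section{Roots and graded domains}

We close with two consequences and a question. In the first consequence, an algebraic number counts as one of its own conjugates.

\begin{cor}
\label{cor:Roots}
Let $\alpha$ be a nonzero complex number.
\begin{enumerate}[label=\textup{(\alph*)}]
   \item The number $\alpha$ is a root of the $h^{*}$-polynomial of an integral polytope if and only if $1/\alpha$ is an algebraic integer with no positive real conjugate.
   \item The number $\alpha$ is a root of the $h^{*}$-polynomial of a reflexive polytope if and only if $\alpha$ is an algebraic unit with no positive real conjugate.
\end{enumerate}
\end{cor}

\begin{proof}
An $h^{*}$-polynomial has integer coefficients, constant term $1$, and no positive root. For a reflexive polytope, it is also monic. So the conditions are necessary.

Conversely, suppose that $1/\alpha$ is an algebraic integer with no positive real conjugate. Let $f$ be the reversal of its minimal polynomial. Then $f(\alpha) = 0$, $f(0) = 1$, and both $f$ and $\rev{f}$ are positive on $[0,\infty)$. Put $h \coloneqq (1+2t)^{k}f$. For large $k$,
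\[
   \frac{d}{dt} \log \frac{\rev{h}}{h} = \frac{d}{dt} \log \frac{\rev{f}}{f} - \frac{3k}{(2+t)(1+2t)} < 0 \qquad \text{on } [0,1].
\]
Since $\rev{h}(1) = h(1)$, it follows that $b_{h} > 0$ on $[0,1]$, and hence on $(0,\infty)$ by \eqref{eq:Symmetry}. Thus $h$ is admissible, and Theorem \ref{thm:Integral} gives (a).

If $\alpha$ is moreover a unit, then $\rev{f}(0) = 1$. Hence $f\rev{f}$ is palindromic and admissible, and Theorem \ref{thm:Integral} gives (b).
\end{proof}

Stanley proved his inequalities using only that the Ehrhart ring is a suitably graded Cohen--Macaulay domain. The second consequence says that, up to pyramids, this algebraic property accounts for every constraint on the Ehrhart series of a rational polytope.

\begin{cor}
Let $R = \bigoplus_{n \ge 0} R_{n}$ be a graded Cohen--Macaulay domain, finitely generated over a field $R_{0}$, with Hilbert series $H_{R}$. Then $H_{R}(t)/(1-t)^{j}$ is the Ehrhart series of a rational polytope for all sufficiently large $j$.
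\end{cor}

\begin{proof}
We follow \cite{Sta1991}; the facts about canonical modules are in \cite[Sections 3.3, 3.6, and 4.4]{BrHe1998}. We may assume that $e \coloneqq \dim R \ge 1$, since otherwise $H_{R} = 1$. A homogeneous system of parameters gives $H_{R} = h/\prod_{i=1}^{e}(1-t^{k_{i}})$, where $h$ has nonnegative coefficients and $h(0) = 1$.

The canonical module $\Omega$ of $R$ is a torsion-free maximal Cohen--Macaulay module of rank one. Its Hilbert series is
\[
   (-1)^{e}H_{R}(1/t) = \frac{t^{\ell}\rev{h}}{\prod_{i}(1-t^{k_{i}})}, \qquad \ell = \sum_{i} k_{i} - \deg h.
\]
A nonzero element of degree $\ell$ defines an injection $R(-\ell) \to \Omega$. Its cokernel is torsion and, if nonzero, has depth at least $e-1$. So the cokernel is zero or Cohen--Macaulay of dimension $e-1$. Its Hilbert series is $t^{\ell}(1-t)b_{h}/\prod_{i}(1-t^{k_{i}})$.

In the first case, $b_{h} = 0$. In the second, this series is also a nonzero Laurent polynomial with nonnegative coefficients divided by $e-1$ factors of the form $1-t^{k}$, so $b_{h} > 0$ on $(0,\infty)$. Thus $h$ is admissible, and Theorem \ref{thm:Rational} applies.
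\end{proof}

For admissible $h$, let $d(h)$ be the least dimension of a PIP with $h^{*}$-polynomial $h$. Then $h$ occurs in dimension $d$ exactly when $d \ge d(h)$. Hence, characterizing the Ehrhart polynomials of rational polytopes in each fixed dimension amounts to computing $d(h)$. No bound in terms of $\deg h$ alone is possible: a $d$-dimensional PIP contains $d + 1 + h_{1}$ lattice points, so $d(h) \ge -h_{1} - 1$, and $h_{1}$ is unbounded below among admissible quadratics. Our construction can use exponentially many blocks in the exponent $N$ of Lemma \ref{lem:Smoothing}, and we do not expect it to be optimal. We do not know the growth rate of $d(1 + at + t^{2})$ as $a \to \infty$.

\end{document}
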